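# The exodromy theorem and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when constructible sheaves on a stratified space are classified by exit paths. If small neighbourhoods of each point can be weakly contracted along exit paths, then constructible sheaves of spaces are the representations of the topological category of exit paths. No conical charts, refinements or conditions on the poset are needed. Conversely, a completely metrizable space that is locally exodromic in the abstract sense of Haine–Porta–Teyssier has such contractions, so its abstract exit-path category consists of actual exit paths. We deduce exodromy for arbitrary CW complexes and for Quinn's homotopically stratified spaces with locally weakly contractible strata. We also answer the four questions posed in *Exodromy beyond conicality*.

## 1. Introduction

### 1.1. Setting

A *stratified space* is a continuous map $s\colon X\to P$, where $P$ is a poset whose open sets are its upward closed subsets. Spaces over $X$ carry the induced stratification.

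Write $\mathcal S$ for the ∞-category of spaces and $\mathrm{Sh}(X)$ for hypercomplete sheaves of spaces, that is, presheaves localized at the stalkwise equivalences. Sheaves, pullbacks and local constancy on a space always refer to $\mathrm{Sh}$. The full subcategory $\mathrm{Cons}(X)$ of *constructible* sheaves consists of those that are locally constant on each stratum $X_p$.

An *exit path* is a path $\gamma$ such that $s\gamma$ is nondecreasing. An *exit homotopy* is a map $K\times I\to X$ whose tracks are exit paths. Moore exit paths, with the compact-open topology, are the morphisms of a topologically enriched category whose objects are the points of $X$. Let $\mathsf E(X)$ be the associated ∞-category. For every stratified space, §2 constructs a *transport functor*
$$\Phi_X\colon \mathrm{Cons}(X)\to \mathrm{Fun}(\mathsf E(X),\mathcal S),\qquad (\Phi_XF)(x)=F_x .$$

### 1.2. Previous results

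MacPherson observed that constructible sheaves on a sufficiently regular stratified space are representations of exit paths. Treumann [Tre] proved this for sheaves and stacks on topologically stratified spaces. Woolf [Woo] proved it for sheaves of sets on Quinn's homotopically stratified spaces with locally 0- and 1-connected strata, using the homotopy category of $\mathsf E(X)$. Miller [Mil] compared the exit-path spaces of Quinn's spaces with homotopy links.

For sheaves of spaces, Lurie [HA, A.9.3] treated conical stratifications, using a simplicial set $\mathrm{Sing}(X,P)$ whose edges leave their initial stratum immediately or never. Lejay [Lej] and Porta–Teyssier [PT] removed auxiliary hypotheses. The theorem of [PT] covers all conical stratifications with locally weakly contractible strata.

Following Clausen–Ørsnes Jansen [CJ], Haine, Porta and Teyssier [HPT] call $X$ *exodromic* if:

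- $\mathrm{Cons}(X)\simeq\mathrm{Fun}(\Pi_\infty(X,P),\mathcal S)$ for a small idempotent complete ∞-category $\Pi_\infty(X,P)$;
- $\mathrm{Cons}(X)$ is closed under limits and colimits in $\mathrm{Sh}(X)$;
- $s^*\colon\mathrm{Fun}(P,\mathcal S)\to\mathrm{Sh}(X)$ preserves limits.

The space is *locally exodromic* if all its open subsets are exodromic; a basis suffices [HPT, §5.2]. They prove this for *locally conically refineable* spaces, those that are locally coarsenings of conical stratifications with locally weakly contractible strata.

These geometric hypotheses are only sufficient conditions. Moreover, $\Pi_\infty(X,P)$ is defined from sheaves, and its relation to paths was left open even for coarsenings of conical stratifications [HPT, §5.5].

### 1.3. New results

**Definition 1.1.** A stratified space is *locally exit-contractible* if, for every point $x$ and open $U\ni x$, there are an open $V$ with $x\in V\subset U$ and an exit homotopy $V\times I\to U$ from the constant map $x$ to the inclusion.

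It is *weakly locally exit-contractible* if $V$ can be chosen so that, for every map $g\colon K\to V$ from a cell complex, there is an exit homotopy $K\times I\to U$ from the constant map $x$ to $g$.

Cell complexes are those of Quillen's model structure. The homotopies need not preserve strata or fix $x$. Both conditions are local, and pass to open subsets, coarsenings, finite products and stratum-preserving retracts.

**Theorem A.** *Consider the following conditions on a stratified space $X\to P$.*

*(a) $X$ is weakly locally exit-contractible.*

*(b) $\Phi_W\colon\mathrm{Cons}(W)\to\mathrm{Fun}(\mathsf E(W),\mathcal S)$ is an equivalence for every open $W\subset X$.*

*(c) $X$ is locally exodromic.*

*For arbitrary $X$ and $P$, (a) implies (b), and (b) implies (c) together with $\Pi_\infty(W,P)\simeq\mathsf E(W)$.*

*If $X$ is completely metrizable, the three conditions are equivalent. If $X$ also has finite covering dimension, they are equivalent to local exit-contractibility.*

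The converse applies, for example, to all second countable locally compact Hausdorff spaces. By [HPT, §4.1], the equivalence in (b) extends to compactly assembled coefficients, such as the derived ∞-category of a ring.

**Corollary 1.2.**

1. *Conditions (a)–(c) hold for every CW complex with any stratification that is constant on open cells. The attaching maps are arbitrary.*
2. *A product of two completely metrizable locally exodromic spaces is locally exodromic, and its exit-path category is the product of theirs.*
3. *If $X$ is completely metrizable and $\mathrm{Sh}(X)$ is locally of constant shape, then its shape is the singular homotopy type of $X$. For finite-dimensional completely metrizable $X$, the topos $\mathrm{Sh}(X)$ is locally of constant shape if and only if $X$ is locally contractible.*

Let $\Sigma X$ be the ∞-category presented by Lurie's simplicial set $\mathrm{Sing}(X,P)$. Transport also gives a functor $\Phi'_X\colon\mathrm{Cons}(X)\to\mathrm{Fun}(\Sigma X,\mathcal S)$.

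**Theorem B.**

1. *For any stratified space, $\Phi'_W$ is an equivalence for all open $W$ if and only if the following holds. For every $x$ and open $U\ni x$, there are an open $V$ with $x\in V\subset U$ and a natural transformation from the constant functor $x$ to the functor $\Sigma V\to\Sigma U$.*
2. *Suppose $X$ is locally conically refineable, or is a homotopically stratified metric space with finitely many strata, all locally weakly contractible. Then $X$ satisfies (a), and $\Sigma X\simeq\mathsf E(X)\simeq\Pi_\infty(X,P)$.*
3. *There is a locally exodromic stratification of the plane with three strata for which $\Sigma X\not\simeq\Pi_\infty(X,P)$.*

Part 2 answers the question of [HPT, §5.5] affirmatively. The triangulable case can also be extracted from Waas's work [Waa]. Part 3 shows that Theorem A would be false with Lurie's model in place of $\mathsf E(X)$.

The other three questions of [HPT], at the start of its §3 and the end of its §2.4, have the following answers.

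**Theorem C.**

1. *There is a compact metrizable exodromic space with two strata that has a non-exodromic open subset. Thus exodromicity does not pass to étale slices, and "locally" cannot be dropped from (c).*
2. *There are two exodromic $\mathbb N$-stratified ∞-topoi whose product is not exodromic. Thus the Künneth theorem for ∞-topoi fails without its noetherian hypothesis.*
3. *For every exodromic stratified ∞-topos $(\mathcal X,P)$, we have $\mathrm{Cons}_P(\mathcal X^{\mathrm{hyp}})=\mathrm{Cons}_P(\mathcal X)$.*

The main difficulty is the converse in Theorem A, where continuous families of paths must be produced from a hypothesis on sheaves. Its prototype is the Mazurkiewicz–Moore–Menger theorem, in which ever finer chains of open sets converge to a path; see [MW] for a topos-theoretic version. We replace chains of open sets by composites of localization functors. The 1-categorical prototype of our local condition is Woolf's observation that a point is initial in the fundamental category of a suitable neighbourhood.

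## 2. Transport

In this section $X$ is any stratified space.

A *test space* is a space homeomorphic to an open subset of a cube. Test spaces are triangulable. On a finite-dimensional metrizable space, descent for open covers already implies hyperdescent [HTT, 7.2.1.12, 7.2.3.6].

Let $\mathcal T$ be the category of maps $g\colon K\to X$ from test spaces, and let $\mathcal P$ be the ∞-category of presheaves on $\mathcal T$. Every space $Y$ over $X$ defines an object of $\mathcal P$, and we write $G(Y)=\mathrm{Map}(Y,G)$. In particular, $G(x)$ is defined for $x\in X$.

Open covers give a topology on $\mathcal T$. Call its sheaves *big sheaves*, and denote sheafification by $a$. A presheaf $G$ is a big sheaf exactly when its restriction to the open subsets of each $K\to X$ is a sheaf. These restriction functors commute with sheafification, because they also preserve colimits and take covering sieves to local isomorphisms.

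There is an adjunction $c^*\dashv c_*$ between presheaves on $X$ and $\mathcal P$:
$$(c^*F)(g)=\operatorname*{colim}_{V\supset g(K)}F(V),\qquad (c_*G)(V)=G(V).$$
Put $\widehat F=ac^*F$, so that $\widehat F(g)=\Gamma(K,g^*F)$. The functor $F\mapsto\widehat F$ inverts stalkwise equivalences. It therefore defines a functor from $\mathrm{Sh}(X)$ to big sheaves, with right adjoint $c_*$.

Call $G\in\mathcal P$ *exit-invariant* if $G(H)\to G(H_0)$ is an equivalence for every exit homotopy $H\colon K\times I\to X$ with $K$ a test space. These presheaves form a subcategory $\mathcal I\subset\mathcal P$ closed under limits and colimits. Let $\Lambda\colon\mathcal P\to\mathcal I$ be the left adjoint of the inclusion.

**Lemma 2.1.** *Let $F$ be constructible, let $K$ be locally compact, metrizable and finite-dimensional, and let $H\colon K\times I\to X$ be an exit homotopy. Then $\Gamma(K\times I,H^*F)\to\Gamma(K,H_0^*F)$ is an equivalence. In particular, $\widehat F\in\mathcal I$.*

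*Proof.* Proper base change for $K\times I\to K$ [HTT, 7.3.1.18] reduces us to a single exit path $\gamma$. We argue as in Woolf's path-lifting proof. Put $f(t)=\Gamma([0,t],\gamma^*F)$. By compactness of $[0,t]$, we have $f(t)=\operatorname{colim}_{u>t}f(u)$ for $t<1$.

Let $t>0$. Since $X_{\ge s\gamma(t)}$ is open and $s\gamma$ is nondecreasing, $s\gamma$ is constant on some $[t',t]$ with $t'<t$. Thus $\gamma^*F$ is constant there. Descent for the closed cover $[0,t]=[0,u]\cup[u,t]$ shows that $f(t)\to f(u)$ is an equivalence for $u\in[t',t]$.

Let $t_0$ be the infimum of those $t$ such that $f(1)\to f(u)$ is an equivalence for all $u\ge t$. The first paragraph shows that the infimum is attained, and the second shows that $t_0=0$. ∎

Let $Y$ be a space over $X$. Call $A\subset Y$ an *exit deformation retract* if there is a homotopy $m\colon Y\times I\to Y$, stationary on $A$, with $m_0(Y)\subset A$ and $m_1=\mathrm{id}$, whose composite to $X$ is an exit homotopy.

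Following the singular construction of [MV], let $SY\in\mathcal P$ send $K\to X$ to the Kan complex $[n]\mapsto\mathrm{Hom}_X(K\times|\Delta^n|,Y)$.

**Lemma 2.2.** *The functor $\Lambda$ inverts (1) inclusions of exit deformation retracts, (2) the maps $Y\to SY$, and (3) trivial Serre fibrations between spaces over $X$.*

*Proof.* (1) Regard $Y\times I$ as a space over $X$ through $m$, and let $i_0,i_1$ be the inclusions of its ends. Writing the presheaf $Y$ as a colimit of test spaces shows that $\Lambda$ inverts $i_0$. After applying $\Lambda$, put $r=m_0i_0^{-1}i_1\colon Y\to A$. Following $r$ by the inclusion gives $mi_1=\mathrm{id}$. The restriction of $r$ to $A$ is the identity because $m$ is stationary there.

(2) The presheaf $SY$ is the realization of the simplicial object $Y_\bullet$, where $Y_n$ is the space of maps $|\Delta^n|\to Y$ with image in one fibre over $X$. Each inclusion $Y\subset Y_n$ is a fibrewise deformation retract, so (1) applies.

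(3) Test spaces are CW complexes, so $S$ takes trivial Serre fibrations to objectwise trivial Kan fibrations. Apply (2). ∎

Let $D_x$ be the space of Moore exit paths starting at $x$, mapped to $X$ by the endpoint. Put $h_x=SD_x$. Concatenation makes $x\mapsto h_x$ a simplicial functor, and so gives $h\colon\mathsf E(X)^{\mathrm{op}}\to\mathcal P$.

**Proposition 2.3.** *Each $h_x$ is an exit-invariant big sheaf. The constant path induces $\Lambda x\simeq h_x$. The functor $h$ is fully faithful.*

*Proof.* Given an open cover of a test space $K$, the Čech totalization of $h_x$ is the space of maps over $X$ from the realization of the Čech nerve to $D_x$. A partition of unity makes the projection of this realization to $K$ a fibrewise homotopy equivalence [Seg, §4]. Hence $h_x$ is a big sheaf.

Let $H\colon K\times I\to X$ be an exit homotopy. Write $H^k[u,t]$ for the track of $k$ between times $u$ and $t$. The restriction $h_x(H)\to h_x(H_0)$ has a section, sending a family $\gamma_k$ to $\gamma_k*H^k[0,t]$. The formula
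$$\gamma_{k,ut}*H^k[ut,t],\qquad u\in I,$$
is a homotopy from the other composite to the identity. Thus $h_x\in\mathcal I$.

Truncating paths exhibits the constant path as an exit deformation retract of $D_x$. Lemma 2.2 gives $\Lambda x\simeq\Lambda D_x\simeq h_x$. Consequently $\mathrm{Map}(h_y,h_x)\simeq h_x(y)=\mathsf E(X)(x,y)$, and this equivalence is inverse to the map induced by $h$. ∎

We now define transport by
$$(\Phi_XF)(x)=\mathrm{Map}(h_x,\widehat F)\simeq F_x .$$
An exit path $\gamma$ from $x$ to $y$ acts by $F_x\xleftarrow{\sim}\Gamma(\gamma^*F)\to F_y$.

## 3. Sufficiency

**Lemma 3.1.** *Let $\lambda$ be a functor from the poset of subspaces of $X$ to an ∞-category $\mathcal C$. Assume:*

*(i) every map $\lambda y\to\lambda x$ is invertible when the points $x,y$ lie in one stratum;*

*(ii) for every $x$ and open $U\ni x$, there are an open $V$ with $x\in V\subset U$ and a map $\kappa\colon\lambda V\to\lambda x$ over $\lambda U$.*

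*Then, for every $G\in\mathcal C$, the presheaf $F(V)=\mathrm{Map}(\lambda V,G)$ has stalks $F_x\simeq\mathrm{Map}(\lambda x,G)$, and its sheafification is constructible.*

*Proof.* Write $G(x)=\mathrm{Map}(\lambda x,G)$. The composite $\lambda x\to\lambda V\to\lambda x$ is an automorphism over $\lambda U$. Composing $\kappa$ with its inverse, we see that $\lambda V\to\lambda U$ factors through $\lambda x$ as a map under $\lambda x$. So $F(U)\to F(V)$ factors through $G(x)$ as a map over $G(x)$. Each fibre of $F_x\to G(x)$ is therefore a filtered colimit in which every term maps to a later term through a point. Such a colimit is contractible.

The map $\kappa$ also gives a map from the constant presheaf $G(x)$ to $F|_V$. Its stalk at $y$ is induced by $\lambda y\to\lambda V\to\lambda x$. By (i), it is an equivalence along $V\cap X_{s(x)}$. ∎

**Proof of (a) ⇒ (b).** Condition (a) passes to open subsets, so we may take $W=X$. We first check that Lemma 3.1 applies to $\lambda=\Lambda$.

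An exit path whose endpoints lie in one stratum stays in that stratum, so it can be reversed. This gives (i), by Proposition 2.3.

For (ii), choose $V$ as in Definition 1.1 and a trivial Serre fibration $q\colon K\to V$ from a cell complex. An exit homotopy from $x$ to $q$ gives a diagram of spaces over $U$:
$$V\xleftarrow{q}K\xrightarrow{i_1}K\times I\xleftarrow{i_0}K\longrightarrow\{x\}.$$
By Lemma 2.2, $\Lambda$ inverts both backward arrows. This produces $\kappa$.

Hence, for every $G\in\mathcal I$,
$$(c_*G)_x\simeq G(x),\quad\text{and the sheafification of }c_*G\text{ is constructible.}\tag{3.1}$$

Let $(F_\alpha)$ be a diagram of constructible sheaves. The presheaf colimit $G=\operatorname{colim}\widehat F_\alpha$ lies in $\mathcal I$. By (3.1), $\operatorname{colim}F_\alpha$ is the sheafification of $c_*G$, as one checks on stalks. So $\mathrm{Cons}(X)$ is closed under colimits.

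For constructible $F$, the unit $F\to c_*\widehat F$ is an equivalence by (3.1). Thus $F\mapsto\widehat F$ is fully faithful on $\mathrm{Cons}(X)$.

The sheaf $F^x=c_*h_x$ is constructible, and the counit $\widehat{F^x}\to h_x$ is an equivalence when evaluated at $x$. Since $h_x$ corepresents this evaluation on $\mathcal I$, the counit has a section. So $h_x$ is a retract of $\widehat{F^x}$, an object whose own counit is invertible. It follows that $\widehat{F^x}\simeq h_x$.

We have obtained a fully faithful functor $\mathsf E(X)^{\mathrm{op}}\to\mathrm{Cons}(X)$, $x\mapsto F^x$, with $\mathrm{Map}(F^x,F)\simeq F_x$. Stalks preserve colimits, so its colimit-preserving extension $\mathrm{Fun}(\mathsf E(X),\mathcal S)\to\mathrm{Cons}(X)$ is fully faithful [HTT, 5.1.6.10]. The right adjoint is $\Phi_X$, which is conservative. Hence both functors are equivalences. ∎

**Proof of (b) ⇒ (c).** By (b), $\mathrm{Cons}(W)$ is a presheaf ∞-category whose limits and colimits are preserved and detected by stalks. It follows that the inclusion into $\mathrm{Sh}(W)$ preserves colimits. It also follows that $s^*\colon\mathrm{Fun}(P,\mathcal S)\to\mathrm{Cons}(W)$ and the restrictions $\mathrm{Cons}(W)\to\mathrm{Cons}(V)$ preserve limits. Since $F(V)=\mathrm{Map}_{\mathrm{Cons}(V)}(1,F|_V)$, the inclusion preserves limits too.

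Every endomorphism in $\mathsf E(W)$ is invertible, so $\mathsf E(W)$ is idempotent complete [HPT, §A.1]. It is therefore $\Pi_\infty(W,P)$. ∎

## 4. Necessity

In this section $X$ is locally exodromic and has a complete metric.

We identify an open set with the subterminal sheaf it represents. We identify $\mathrm{Sh}(W)$ with the sheaves on $X$ *supported in* $W$, meaning that their stalks outside $W$ are empty. Let $L_W$ be the left adjoint of $\mathrm{Cons}(W)\subset\mathrm{Sh}(W)$. Call a space *admissible* if it is a cell complex or a finite-dimensional metrizable space.

**Proposition 4.1.** *Let $N,V\subset X$ be open, and suppose there is a map of sheaves $V\to L_XN$. For every map $g\colon K\to V$ with $K$ admissible, there is an exit homotopy $H\colon K\times I\to X$ with $H_0(K)\subset\overline N$ and $H_1=g$.*

**Proof that Proposition 4.1 completes Theorem A.** Fix $x\in U$. Choose a decreasing basis of open neighbourhoods $U_i$ of $x$, with $U_0\subset U\cap X_{\ge s(x)}$.

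Pullback of constructible sheaves along any stratified map of exodromic spaces preserves limits and colimits [HPT, §3.2]. So the stalk at $x$ is corepresented on $\mathrm{Cons}(U_i)$ by a sheaf $F_i$. Its universal germ at $x$ extends to a section over an open neighbourhood $V_i\subset U_i$.

Choose an open $N_i\ni x$ with $\overline{N_i}\subset V_{i+1}$. The stalk $(L_{U_i}N_i)_x$ is nonempty, so there are maps $V_i\to F_i\to L_{U_i}N_i$.

Let $g_0\colon K\to V_0$ be a map with $K$ admissible. Each $U_i$ is completely metrizable, so Proposition 4.1 applies in it. Inductively we obtain maps $g_{i+1}\colon K\to V_{i+1}$ and exit homotopies in $U_i$ from $g_{i+1}$ to $g_i$.

Run the $i$-th homotopy during $[2^{-i-1},2^{-i}]$, and send $K\times\{0\}$ to $x$. The result is continuous because the $U_i$ shrink to $x$. It is an exit homotopy because $U_0\subset X_{\ge s(x)}$. This proves (a). If $X$ is finite-dimensional, we may take $K=V_0$ and $g_0=\mathrm{id}$. ∎

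### 4.1. Tubes

For open $W$, define colimit-preserving endofunctors of $\mathrm{Sh}(X)$ by
$$e_WG=G\times W,\qquad \ell_WG=L_W(e_WG).$$

These functors and the unit $e_W\to\ell_W$ are functorial in $W$. Indeed, let $\mathcal D\subset\mathrm{Open}(X)\times\mathrm{Sh}(X)$ be the full subcategory of pairs $(W,G)$ with $G$ supported in $W$. Let $\mathcal D'\subset\mathcal D$ consist of those with $G|_W$ constructible. Then $e$ is right adjoint to the first inclusion. Because restriction preserves constructibility, $L$ is left adjoint to the second.

The unit gives an equivalence, natural in $W$,
$$\ell_W=e_W\ell_W\xrightarrow{\ \sim\ }\ell_W\ell_W.\tag{4.1}$$

Let $J_n$ be the poset of functions $w\colon I\to\mathrm{Open}(X)$ that are constant on the intervals $[i2^{-n},(i+1)2^{-n})$, the last interval being closed. The order is pointwise inclusion. Elements of $J=\bigcup_nJ_n$ are called *tubes*. If $w\in J_n$ has successive values $W_1,\dots,W_{2^n}$, put
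$$\ell(w)=\ell_{W_{2^n}}\circ\cdots\circ\ell_{W_1}.$$
Applying (4.1) to every factor identifies this functor on $J_n$ with the restriction of the one on $J_{n+1}$. Since $J$ is the sequential colimit of the $J_n$, we obtain a functor $\ell$ on $J$. By construction, cutting $I$ into $2^n$ pieces identifies $J$ with $J^{2^n}$, and identifies $\ell$ with the composite of its values on the pieces.

**Lemma 4.2.** *For each open $W$, let $\mathcal U(W)$ be a covering sieve of $W$. For every tube $w$, the map*
$$\operatorname*{colim}_{v}\ \ell(v)\longrightarrow\ell(w)$$
*is an equivalence, where $v$ ranges over the tubes with $v(t)\in\mathcal U(w(t))$ for all $t$.*

*Proof.* Composition of colimit-preserving functors preserves colimits in each variable. By cutting $I$ into pieces, we may therefore assume that $w$ is constant with value $W$. It suffices to evaluate on $G\in\mathrm{Sh}(W)$.

Put $\mathcal U=\mathcal U(W)$ and $T=\operatorname{colim}_{O\in\mathcal U}\ell_O$. Since $\operatorname{colim}_{O\in\mathcal U}e_O$ is the identity of $\mathrm{Sh}(W)$, we have maps
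$$G\xrightarrow{\eta_G}TG\xrightarrow{\mu_G}\ell_WG$$
whose composite is the unit. They have two properties.

1. Both are inverted by $L_W$. Indeed, $\eta_G$ is the colimit of the maps $e_OG\to\ell_OG$, each of which is inverted by $\mathrm{Map}(-,F)$ for $F\in\mathrm{Cons}(W)$.
2. For $O\in\mathcal U$, the map $\eta_G|_O$ factors through the constructible sheaf $(\ell_OG)|_O$.

The colimit in the statement is $T^\infty=\operatorname{colim}_nT^{2^n}$. Its transition maps apply to every factor the map $\delta\colon T\to TT$ induced by (4.1) and the diagonal of $\mathcal U$. This map factors as
$$\operatorname*{colim}_{O}e_O\ell_O\longrightarrow\operatorname*{colim}_{O',O}e_{O'}\ell_O\longrightarrow\operatorname*{colim}_{O',O}\ell_{O'}\ell_O.$$
The first two terms are canonically $T$, and the map between them is the identity. Hence $\delta_G\simeq\eta_{TG}$.

Applying $\delta$ first to the outermost factor, we see that every transition map factors through a component of $\eta$. By property 2, $(T^\infty G)|_O$ is a sequential colimit of constructible sheaves on $O$, and so is constructible. Since $\mathcal U$ covers $W$, we get $T^\infty G\in\mathrm{Cons}(W)$.

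The comparison $T^kG\to\ell_W^kG$ is the composite
$$TT^{k-1}G\xrightarrow{\mu}\ell_WT^{k-1}G\longrightarrow\ell_W\ell_W^{k-1}G.$$
It is inverted by $L_W$, by property 1 and induction on $k$. So $T^\infty G\to\ell_WG$ is a map of constructible sheaves on $W$ that is inverted by $L_W$. It is therefore an equivalence. ∎

The next operation will force the limiting paths to be exit paths. For open $W$, let ${\uparrow}W$ be the preimage in $X$ of the upward closure of $s(W)$. For a tube $w$, put
$$w^\circ(t)=w(t)\cap\bigcap_{u\le t}{\uparrow}w(u).$$
This is a tube, and $w\mapsto w^\circ$ preserves order.

**Lemma 4.3.** *The map $\ell(w^\circ)\to\ell(w)$ is an equivalence.*

*Proof.* Let $Y$ be the preimage of an upward closed subset of $P$, and let $G$ be supported in $Y$. Every stratum is contained in $Y$ or disjoint from it, so $\ell_{W\cap Y}G$ is constructible on $W$. The map $e_WG=e_{W\cap Y}G\to\ell_{W\cap Y}G$ is inverted by $L_W$. Hence $\ell_{W\cap Y}G\simeq\ell_WG$.

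Let $w$ have successive values $W_i$, and put $Y_i=\bigcap_{j\le i}{\uparrow}W_j$, with $Y_0=X$. The values of $w^\circ$ are $W_i\cap Y_{i-1}\subset Y_i$. By induction and the first paragraph, the first $i$ factors of $\ell(w^\circ)$ and $\ell(w)$ have equivalent composites, which take values in sheaves supported in $Y_i$. ∎

Write $v\prec_mw$ if, for all $t$,
$$\overline{v(t)}\subset w^\circ(t)\quad\text{and}\quad\operatorname{diam}v(t)\le2^{-m}.$$
Note that $v\prec_mw\le w'$ implies $v\prec_mw'$. With $N$ as in Proposition 4.1, put $A(w)=\ell(w)(N)$. Lemmas 4.2 and 4.3 give
$$\operatorname*{colim}_{v\prec_mw}A(v)\simeq A(w).\tag{4.2}$$

The sheaf $\ell_WG$ is supported in $W$, and is empty if $G|_W$ is empty. This has the following consequence.

**(4.3)** *If $A(w)_y\neq\emptyset$, then $w(0)$ meets $N$, consecutive values of $w$ meet, and $y\in w(1)$.*

### 4.2. Selections

Continuity of a map to a poset refers, as before, to the topology of upward closed sets.

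**Lemma 4.4.** *Let $K$ be admissible and $R$ a poset. Let $R_k\subset R$, for $k\in K$, be weakly contractible subposets such that $K_r=\{k:r\in R_k\}$ is open for every $r$. Then there is a continuous $\phi\colon K\to R$ with $\phi(k)\in R_k$ for all $k$.*

*Proof.* Let $|R|$ be the order complex and $\mathrm{st}(r)$ the open star of a vertex. The set
$$\Omega=\bigcup_rK_r\times\mathrm{st}(r)\subset K\times|R|$$
is open. Its fibre over $k$ deformation retracts to $|R_k|$, and so is weakly contractible.

We claim that $\Omega\to K$ has a section. Since $\Omega$ is open in a product, the projection is a Serre microfibration. A Serre microfibration with weakly contractible fibres is a Serre fibration [Wei, Lemma 2.2], hence a trivial one. This proves the claim for cell complexes. For the other case we use Uspenskij's theorem [Usp]: a set-valued map with open graph and weakly contractible values has a continuous selection if its domain is a paracompact C-space. Finite-dimensional metrizable spaces are paracompact C-spaces.

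Write the section as $k\mapsto(k,\zeta(k))$. The vertices $r\in R_k$ with $\zeta(k)\in\mathrm{st}(r)$ form a nonempty finite chain. Let $\phi(k)$ be its maximum. This vertex belongs to the corresponding chain for all $k'$ near $k$. So $\phi(k')\ge\phi(k)$ for such $k'$, which is continuity. ∎

A *level* consists of a poset $R$, order-preserving maps $O\colon R\to\mathrm{Open}(X)$ and $w\colon R\to J$, and maps of sheaves $O(r)\to A(w(r))$ natural in $r$.

**Lemma 4.5.** *Given a level $(R,O,w)$ and $m\ge1$, there are a level $(R',O',w')$ and an order-preserving map $\pi\colon R'\to R$ such that:*

1. *$w'(r')\prec_mw(\pi r')$ for all $r'$;*
2. *for $r_0\in R$ and $y\in O(r_0)$, the poset $\{r':\pi r'\le r_0,\ y\in O'(r')\}$ is weakly contractible.*

*Proof.* Let $B=\{(r,v)\in R\times J:v\prec_mw(r)\}$. Define $C\colon B\to\mathrm{Sh}(X)$ by
$$C(r,v)=O(r)\times_{A(w(r))}A(v).$$
By (4.2) and universality of colimits, $\operatorname{colim}_vC(r,v)\simeq O(r)$ for each $r$.

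Let $Q$ be the comma ∞-category whose objects consist of $(r,v)\in B$, an open set $O'$, and a map $O'\to C(r,v)$. For $y\in O(r_0)$, let $Q(r_0,y)$ be the full subcategory where $r\le r_0$ and $y\in O'$.

The projection from $Q(r_0,y)$ to $B_0=\{(r,v)\in B:r\le r_0\}$ is a cocartesian fibration. The classifying space of its fibre over $(r,v)$ is the stalk $C(r,v)_y$. The pairs $(r_0,v)$ are cofinal in $B_0$, since their inclusion has the left adjoint $(r,v)\mapsto(r_0,v)$. Therefore
$$|Q(r_0,y)|\simeq\operatorname*{colim}_{B_0}C(r,v)_y\simeq\operatorname*{colim}_vC(r_0,v)_y\simeq O(r_0)_y\simeq * .$$

Every simplicial set receives a universally localizing map from the nerve of a poset, that is, a map all of whose base changes are localizations [Ker, §6.3.7]. Choose such a map $R'\to Q$. The preimage of each $Q(r_0,y)$ is then weakly contractible. The data $r$, $v$, $O'$ and $O'\to C(r,v)\to A(v)$ define $\pi$ and the new level. ∎

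### 4.3. Proof of Proposition 4.1

Start with the one-element level $R^0$ given by the open set $V$, the constant tube $X$ and the map $V\to L_XN$. Lemma 4.5 gives levels $R^m$ and maps $\pi\colon R^m\to R^{m-1}$. We write $O$ and $w$ for the data of every level.

We construct continuous maps $\phi_m\colon K\to R^m$ satisfying
$$g(k)\in O(\phi_m(k)),\qquad \pi\phi_{m+1}(k)\le\phi_m(k).$$
The map $\phi_0$ is constant. Given $\phi_m$, apply Lemma 4.4 to the subposets
$$\{r\in R^{m+1}:\pi r\le\phi_m(k),\ g(k)\in O(r)\}.$$
They are weakly contractible by Lemma 4.5, and both defining conditions are open in $k$.

Put $w_m^k=w(\phi_m(k))$. Then $w_{m+1}^k\prec_{m+1}w_m^k$. The stalk of $A(w_m^k)$ at $g(k)$ is nonempty, so (4.3) applies. In particular, the sets $w_m^k(t)$ are nonempty. Each contains the closure of the next, and their diameters tend to zero. By completeness they have a unique common point, which we call $H(k,t)$. By (4.3), $H(k,0)\in\overline N$ and $H(k,1)=g(k)$.

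*Continuity.* Fix $k$ and $m\ge1$. If $t,t'$ lie in equal or adjacent intervals of constancy of $w_m^k$, then (4.3) gives $d(H(k,t),H(k,t'))\le2^{1-m}$. For $k'$ near $k$, continuity of $\phi_m$ gives $w_m^k\le w_m^{k'}$. Then, for every $t'$, both $H(k,t')$ and $H(k',t')$ lie in $w_m^{k'}(t')$, and so are within $2^{-m}$ of each other. Thus $H$ is continuous.

*The exit condition.* Let $t\le t'$ and $p=sH(k,t)$. Since $X_{\ge p}$ is open, it contains $w_m^k(t)$ for large $m$. For such $m$,
$$H(k,t')\in w_{m+1}^k(t')\subset(w_m^k)^\circ(t')\subset{\uparrow}w_m^k(t)\subset X_{\ge p}.$$
So $H$ is an exit homotopy. This proves Proposition 4.1 and Theorem A. ∎

## 5. Examples and Lurie's model

### 5.1. Proof of Corollary 1.2

(1) The standard contraction of a small neighbourhood in a CW complex [Hat, Proposition A.4] pushes each point radially to the boundary of its cell, repeats this in lower cells, and finally contracts a ball in the cell of $x$. If $z$ lies in the closure of a cell $e$, continuity of $s$ gives $s(z)\le s(e)$. So the reverse of this contraction is an exit homotopy.

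(2) By Theorem A both factors satisfy (a), and hence so does the product. Spaces of Moore exit paths are homotopy equivalent to spaces of exit paths of length one, and the latter commute with products.

(3) A trivially stratified space is exodromic exactly when its topos is locally of constant shape. This property passes to open subsets, and $\Pi_\infty$ is then the shape [HPT, §§1.3, 2.2]. Apply Theorem A. ∎

### 5.2. Proof of Theorem B(1)

An $n$-simplex of $\mathrm{Sing}(X,P)$ is a map $\sigma\colon|\Delta^n|\to X$ for which there are $p_0\le\dots\le p_n$ such that $\sigma(z)\in X_{p_i}$ whenever the last nonzero coordinate of $z$ is the $i$-th.

Let $\Delta_X$ be the category of these simplices. The initial vertex map $\Delta_X^{\mathrm{op}}\to\Sigma X$ is the localization at the maps preserving initial vertices [Cis, 7.3.15]. So $\mathrm{Fun}(\Sigma X,\mathcal S)$ consists of the presheaves $M$ on $\Delta_X$ for which every map $M(\sigma)\to M(\sigma(0))$ is an equivalence.

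Let $u\colon\Delta_X\to\mathcal T$ be the evident functor. The initial vertex of a simplex is an exit deformation retract of it, so $\Lambda(u\sigma)\simeq h_{\sigma(0)}$. Hence $\Lambda u$ induces a functor $\theta\colon\Sigma X\to\mathsf E(X)$ that is the identity on points. We define
$$\Phi'_XF=\theta^*\Phi_XF=u^*\widehat F.$$
For $M\in\mathrm{Fun}(\Sigma X,\mathcal S)$ and any space $Y$ over $X$, the right Kan extension $u_*M$ satisfies
$$(u_*M)(Y)=\lim_{\Delta_Y^{\mathrm{op}}}M=\lim_{\Sigma Y}M .$$

Suppose first that $\Phi'_U$ is an equivalence, and let $F$ correspond to $\mathrm{Map}_{\Sigma U}(x,-)$. The germ $\mathrm{id}_x$ extends to a section over some $V\ni x$. Its image in $\lim_{\Sigma V}\mathrm{Map}_{\Sigma U}(x,-)$ is the required transformation.

Conversely, assume the local condition. It passes to open subsets, so we take $W=X$. Let $\lambda Y$ be the left Kan extension of the terminal functor along $\Sigma Y\to\Sigma X$.

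We check the hypotheses of Lemma 3.1. A morphism of $\Sigma X$ with endpoints in one stratum is a composite of edges in that stratum, so (i) holds. The given transformation is a map in $\mathrm{Fun}(\Sigma U,\mathcal S)$ to $\mathrm{Map}(x,-)$ from the left Kan extension of the terminal functor on $\Sigma V$. Extending further to $\Sigma X$ gives (ii).

Thus the sheafification $\Psi M$ of $c_*u_*M$ is constructible, with stalks $M(x)$. For constructible $F$, the natural map $F\to\Psi u^*\widehat F$ is an equivalence on stalks.

For the other composite, the counits give natural maps
$$u^*\widehat{\Psi M}\longrightarrow u^*au_*M\longleftarrow u^*u_*M\longrightarrow M .$$
Each simplex of $\mathrm{Sing}(X,P)$ induces a conical stratification on $|\Delta^n|$. For conical spaces, $O\mapsto\Sigma O$ takes covering sieves to colimits [HA, A.7.1]. So $u_*M$ already restricts to a sheaf on each such simplex, and the backward arrow is an equivalence. On vertices, the resulting map $\Phi'_X\Psi M\to M$ is the equivalence $(\Psi M)_x\to M(x)$. Hence $\Psi$ is inverse to $\Phi'_X$. ∎

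### 5.3. Proof of Theorem B(2)

Consider the following condition.

**(T)** For every $x\in X_p$ and open $U\ni x$, there are an open $V$ with $x\in V\subset U\cap X_{\ge p}$, a weakly contractible subspace $Z\subset U\cap X_p$ containing $x$, and a homotopy $\rho\colon V\times I\to U$. The map $\rho_1$ is the inclusion, $\rho_0(V)\subset Z$, and $\rho_t$ preserves strata for $t>0$.

Scaling the cone coordinate proves (T) for conical stratifications with locally weakly contractible strata. The condition is local and passes to coarsenings, so it holds for locally conically refineable spaces.

In a homotopically stratified metric space with finitely many strata, each stratum is a deformation retract of a neighbourhood, by a homotopy that preserves strata until the last moment [Qui, Proposition 3.2]. If the strata are locally weakly contractible, reversing this homotopy and restricting it to a small $V$ gives (T).

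Assume (T), and let $g\colon K\to V$ be a map from a cell complex. A homotopy in $Z$ from $x$ to $\rho_0g$, followed by $\rho_tg$, proves (a).

The formula $(\sigma,\tau)\mapsto\rho\circ(\sigma,|\tau|)$ defines a map
$$\mathrm{Sing}(V,P)\times\Delta^1\to\mathrm{Sing}(U,P).$$
This is a transformation to the inclusion from a functor factoring through the contractible Kan complex $\mathrm{Sing}(Z)$. So the condition of part 1 holds too.

Both $\Phi_X$ and $\theta^*\Phi_X$ are therefore equivalences. Hence $\theta$ is fully faithful. It is surjective on objects, so it is an equivalence. ∎

To obtain the exact statement asked for in [HPT, §5.5], let $(X,P')$ be a conical refinement of $(X,P)$ with locally weakly contractible strata. Under $\Phi'$, the inclusion of $P$-constructible into $P'$-constructible sheaves is restriction along $\mathrm{Sing}(X,P')\to\Sigma X$. By the coarsening theorem [HPT, §3.3], this functor is therefore the localization at the paths lying in single $P$-strata.

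### 5.4. Proof of Theorem B(3)

For $n\in\mathbb Z\setminus\{0\}$, let $S_n=\{re^{i/n}:0<r\le1/|n|\}\subset\mathbb C$. Stratify $X=\mathbb C$ over $0<1<2$ by
$$X_0=\{0\},\qquad X_1=\bigcup_nS_n,\qquad X_2=\mathbb C\setminus(X_0\cup X_1).$$
Segments from the centre of a sufficiently small disc are exit paths, so $X$ is locally exit-contractible. The origin is an exit deformation retract of $X$. By Lemma 2.2 and Proposition 2.3, it is initial in $\mathsf E(X)\simeq\Pi_\infty(X,P)$.

For an edge $\alpha$ of $\mathrm{Sing}(X,P)$, put $\omega(\alpha)=1$ if $\alpha$ runs from $0$ into $X_2$ and $\arg\alpha(t)\to0$ as $t\to0$. Otherwise put $\omega(\alpha)=0$. We claim that $\omega$ is a cocycle.

Only 2-simplices $\sigma$ with first vertex $0$ and last vertex in $X_2$ need checking. The preimage of $X_1$ under $\sigma$ is connected or empty, so $\sigma$ meets at most one $S_n$. For large $m$, the segments $S_{\pm m}$ cut the punctured disc of radius $1/m$ into a narrow and a wide sector. A small deleted neighbourhood of the face $\sigma^{-1}(0)$ is connected, so it maps into one of these sectors.

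If the middle vertex lies in $X_0$ or $X_2$, it follows that the two edges from $0$ into $X_2$ have the same value of $\omega$. If it lies in $X_1$, the sector is the wide one, so $\omega$ vanishes on all three edges. This proves the claim.

Thus $\omega$ defines a functor $\Sigma X\to B\mathbb Z$. It distinguishes two edges from $0$ to the point $2\in\mathbb C$, one leaving along the positive real axis and one along the negative real axis. So $0$ is not initial in $\Sigma X$. No other point maps to $0$, so $\Sigma X$ has no initial object. ∎

## 6. Proof of Theorem C

### 6.1. Open subsets

Let $C$ be the presentation complex of
$$G=\langle a,t\mid tat^{-1}=a^2\rangle\cong\mathbb Z[1/2]\rtimes\mathbb Z,$$
and let $M\subset C$ be the circle $t$. The quotient $C/M$ is a circle with a 2-cell attached by a map of degree $-1$, so it is contractible. Choose a cellular map $f\colon C\to C$ that fixes $M$ and induces $a\mapsto a^3$. The subgroups $G_m=f_*^m(G)$ decrease strictly.

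Let $N$ be the mapping telescope of $C\xleftarrow{f}C\xleftarrow{f}\cdots$, with its proper height function to $[0,\infty)$. Let $N_m$ be the part of height greater than $m$. The one-point compactification $Y=N\cup\{x\}$ contains the disc $D=(M\times[0,\infty))\cup\{x\}$. Put
$$X=Y\cup_{D\times\{0\}}(D\times[0,2]),$$
with closed stratum $Z=\{x\}\times[0,1]$. The open stratum is homotopy equivalent to $C/M$. So both strata are contractible and locally contractible.

**Claim.** *Every $y\in X$ has a basis of open neighbourhoods $V$, with $V\cap X_{s(y)}$ connected, such that $F(V)\simeq F_y$ for all $F\in\mathrm{Cons}(X)$.*

By Lemma 2.1 and the argument of Lemma 2.2(1), sections of $F$ over an open subset of $X$ are unchanged on passing to an exit deformation retract. In the open stratum we use contractible neighbourhoods, and along $Z\setminus\{x\}$ we use round balls.

At $x$, put $Y_m=N_m\cup\{x\}$ and $V_m=Y_m\cup((D\cap Y_m)\times[0,1/m))$. Let $A$ be the constant value of $F$ on the open stratum. Retracting to $Y_m$ and applying recollement gives
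$$F(V_m)\simeq F_x\times_{\operatorname{colim}_n\mathrm{Map}(N_n,A)}\mathrm{Map}(N_m,A).$$

Since $C/M$ is contractible, $\mathrm{Map}(N_n,A)\to\mathrm{Map}(M,A)$ is an equivalence over the null-homotopic maps. So $\mathrm{Map}(N_m,A)\to\operatorname{colim}_n\mathrm{Map}(N_n,A)$ is an equivalence over the components that are null on $M$.

The image of $F_x$ lies in those components. Indeed, a germ at $x$ extends along $Z$, and hence to a neighbourhood of this compact set. For large $n$, that neighbourhood contains a disc in $X\setminus Z$ bounded by $M\times\{n\}$, passing over the free end of $Z$. This proves the claim.

The claim implies that stalks commute with limits of constructible sheaves $F_\alpha$. For $V$ as in the claim, the map from the constant sheaf $F_\alpha(V)$ to $F_\alpha$ is an equivalence at $y$, and hence along the connected set $V\cap X_{s(y)}$. The same then holds for $\lim F_\alpha$, which is therefore constructible.

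Because the strata are locally contractible, $\mathrm{Cons}(X)$ is presentable and closed under colimits [HPT, §3.1]. Its stalk functors are jointly conservative and preserve limits and colimits. As in §3, their corepresenting objects exhibit $\mathrm{Cons}(X)$ as a presheaf ∞-category. The functor $s^*$ preserves limits, as one checks on stalks. Thus $X$ is exodromic.

Suppose that $X$ were locally exodromic. By Theorem A it would satisfy (a). So would $Y$, which is a stratum-preserving retract of the open set $Y\cup(D\times[0,1))$. The stalk at $x$ would then preserve products of constructible sheaves on $Y$.

A $G$-set $A$ defines a local system on $N$. Its pushforward to $Y$ is constructible, with stalk $\bigcup_mA^{G_m}$ at $x$. This functor of $A$ does not preserve the product $\prod_nG/G_n$, since the tuple of identity cosets is fixed by no $G_m$. This is a contradiction. ∎

### 6.2. Products of ∞-topoi

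Let $X\subset\ell^2$ be the subspace of finitely supported real sequences. Stratify it over $\mathbb N$ by the index of the last nonzero coordinate, with $s(0)=0$. Short segments from any given point are exit paths, so $X$ is exodromic by Theorem A.

Let $X'=X+v$ for some $v\notin X$, with the translated stratification. Then $X$ and $X'$ are disjoint dense subspaces of $\ell^2$. In the product ∞-topos $\mathrm{Sh}(X)\otimes\mathrm{Sh}(X')$, consider the subterminal object
$$W=\bigvee_{O\cap O'=\emptyset}(O\cap X)\boxtimes(O'\cap X'),$$
where $O,O'$ range over open subsets of $\ell^2$.

The strata of $X$ and $X'$ are manifolds. So the strata of the product are the ∞-topoi $\mathrm{Sh}(X_p\times X'_q)$ [HTT, 7.3.1.11]. Since $X\cap X'=\emptyset$, the object $W$ is terminal on every stratum. In particular, it is constructible.

Let $B$ be the complete Boolean algebra of regular open subsets of $\ell^2$. As in Isbell's density theorem for locales, $O\mapsto\operatorname{int}\overline O$ defines frame maps from both $\mathrm{Open}(X)$ and $\mathrm{Open}(X')$ to $B$. They give a geometric morphism from the nontrivial ∞-topos of hypersheaves on $B$ to the product. The pullback of $W$ is empty, because $\operatorname{int}\overline O\cap\operatorname{int}\overline{O'}=\emptyset$ for disjoint open sets. So $W$ is not terminal.

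In an exodromic ∞-topos, restriction to strata is jointly conservative on constructible objects [HPT, §3.1]. Hence the product is not exodromic. ∎

### 6.3. Hypercompletion

We use the following facts from [HPT, §§2.4, 3.1]. If $(\mathcal X,P)$ is exodromic, then $\mathrm{Cons}_P(\mathcal X)\subset\mathrm{Cons}_P(\mathcal X^{\mathrm{hyp}})$. Hypercompletion commutes with taking strata. Each stratum $\mathcal X_p$ has the same locally constant objects as its hypercompletion.

Let $F\in\mathrm{Cons}_P(\mathcal X^{\mathrm{hyp}})$. Pullback commutes with truncation, and truncated objects are hypercomplete. So the restriction of $\tau_{\le n}F$ to $\mathcal X_p$ is the truncation of a locally constant object. Thus $\tau_{\le n}F\in\mathrm{Cons}_P(\mathcal X)$.

The inclusion $\mathrm{Cons}_P(\mathcal X)\subset\mathcal X$ preserves limits and colimits, and hence truncations. Its source is a presheaf ∞-category, and so is Postnikov complete. Therefore $F'=\lim_n\tau_{\le n}F$ lies in $\mathrm{Cons}_P(\mathcal X)$ and satisfies $\tau_{\le n}F'\simeq\tau_{\le n}F$ for all $n$.

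The map $F\to F'$ is then an ∞-connective map between hypercomplete objects. It is an equivalence, so $F\in\mathrm{Cons}_P(\mathcal X)$. ∎
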